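\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Douglas formula for convex functions]{The Douglas formula for convex functions\\ on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Douglas identity for all convex functions of harmonic maps on all Greenian domains, both globally and at each minimal Martin boundary point. For differentiable convex functions we also prove it for symmetric Markov processes.
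\end{abstract}
\maketitle

\section{Introduction}
Douglas \cite{Douglas} expressed the Dirichlet integral of a harmonic function on the unit disk as a double integral of the squared increments of its boundary values. Doob \cite[Theorem 9.2]{Doob62} showed that the shape of the domain plays no role. If $D\subseteq\mR^d$, $d\ge2$, is any domain with a Green function, and $u$ is harmonic in $D$ with finite Dirichlet integral and boundary function $g$, then
\begin{equation}\label{eq:Doob}
\int_D|\nabla u|^2\,dx=\frac12\int_M\int_M(g(z)-g(w))^2\,\theta(z,w)\,\omega(dw)\,\omega(dz).
\end{equation}
Here $M$ is the minimal Martin boundary, $\omega$ is the harmonic measure and $\theta$ is the Na\"im kernel. An $L^p$ version is due to Bogdan, Fafu\l a and Rutkowski \cite[Theorems 3 and 10]{BFR}. For $1<p<\infty$ and bounded $C^{1,1}$ domains it reads
\begin{equation}\label{eq:BFR}
\int_D|u|^{p-2}|\nabla u|^2\,dx=\frac1{2(p-1)}\int_{\partial D}\int_{\partial D}\big(g(z)^{\fr{p-1}}-g(w)^{\fr{p-1}}\big)\big(g(z)-g(w)\big)\gamma_D(z,w)\,dw\,dz,
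\end{equation}
where $a^{\fr{\kappa}}=|a|^{\kappa-1}a$, $0^{\fr\kappa}=0$, and $\gamma_D$ is the normal derivative of the Poisson kernel. Their proof uses estimates of the Green function which already fail in Lipschitz domains.

Up to a constant, the left-hand side of \eqref{eq:BFR} is the total mass of the measure $\Delta|u|^p$. We compute the total mass of $\mu=\Delta\Phi(u)$ for every convex function $\Phi$ and every Greenian domain. If $u$ is the Poisson integral of $g\in L^1(\omega)$, then
\begin{equation}\label{eq:introglobal}
\mu(D)=\int_M\ \min_{\xi\in\partial\Phi(g(z))}\int_M\Big[\Phi(g(w))-\Phi(g(z))-\xi\cdot\big(g(w)-g(z)\big)\Big]\theta(z,w)\,\omega(dw)\,\omega(dz),
\end{equation}
where $\partial\Phi$ is the subdifferential. No growth or smoothness condition is imposed on $\Phi$, and $u$ may take values in a separable Banach space. We obtain \eqref{eq:introglobal} by integrating a stronger, local identity. With $K$ denoting the Martin kernel, for \textit{every} $z\in M$ we have
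\begin{equation}\label{eq:introlocal}
\int_DK(y,z)\,\mu(dy)=\min_{\ell\le\Phi,\ \ell\text{ affine}}\ \int_M(\Phi-\ell)(g(w))\,\theta(z,w)\,\omega(dw).
\end{equation}

Theorem~\ref{th:main} contains \eqref{eq:introglobal} and \eqref{eq:introlocal}, together with the term that has to be added when the Martin measure of $u$ has a singular part. Theorem~\ref{th:trace} goes in the opposite direction and produces the boundary data from the finiteness of $\mu(D)$. For maps into $\mR^n$ the two theorems cover all convex $\Phi$ and all harmonic $u$, see Remark~\ref{rem:trace}.

In particular, \eqref{eq:BFR} holds in the generality of \eqref{eq:Doob}, also for vector-valued $u$, and it holds verbatim in bounded Lipschitz domains (Corollary~\ref{cor:p}). The weight $|u|^{p-2}$ may be replaced by $W(u)$ with any Borel $W\ge0$, so all real exponents $p$ are covered (Corollary~\ref{cor:W}). For $p<0$ the singular term is needed even in the half-plane. At the endpoint $\Phi(a)=a^+$ we get the flux of $u$ through a level set (Corollary~\ref{cor:flux}), and there the minimum in \eqref{eq:introglobal} cannot be replaced by a fixed choice of subgradient.

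Some cases of these identities are known or easy. If $u$ has finite Dirichlet integral and $\nabla\Phi$ is Lipschitz, then \eqref{eq:introglobal} can be deduced by polarizing \eqref{eq:Doob}. For $\Phi=|\cdot|^2$ and holomorphic functions, \eqref{eq:introlocal} is the local Douglas formula of Richter and Sundberg \cite{RS} on the disk, and of Kujur and Reza \cite{KuR} on the ball of $\mathbb C^d$. Related weighted formulas are studied by Elmadani and Hanine \cite{EH}. The minimum at a corner of $\Phi$ is akin to the formula for the normal derivative of $u^+$ proved by Ancona \cite{Ancona}.

We take from \cite{BFR}, and for $p=2$ from \cite{Doob62}, the plan of differentiating a Hardy--Stein identity at the boundary. The use of Fatou's lemma in this step also comes from \cite{BFR}. Hardy--Stein identities were given by Bogdan, Dyda and Luks \cite{BDL} for powers, and by Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} and Klimsiak and Rozkosz \cite{KR} for more general convex functions and operators. In place of the normal derivative we use its substitute due to Na\"im \cite{Naim}. Our main observation is that $G\mu$, the Green potential of $\mu$, is the infimum of a family of positive harmonic functions, and that Na\"im's derivative commutes with such infima (Lemma~\ref{lem:env}). No kernel estimates are needed.

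Finally, in Theorem~\ref{th:Markov} we prove the Douglas identity for the process of an arbitrary regular symmetric Dirichlet form, local or not, and an arbitrary open set with finite exit time. For the quadratic case see Chen, Fukushima and Ying \cite{CFY} and \cite[Chapter 5]{CF}. For $\Phi=|\cdot|^p$ and pure-jump L\'evy processes the identity was proved by Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski \cite{BGPR}, under regularity assumptions on the L\'evy measure and on the set. See also Gutowski and Kwa\'snicki \cite{GK} for the structure of the corresponding $p$-forms. In this generality we obtain only the global identity, and only for differentiable $\Phi$.

Section~\ref{sec:prelim} collects the tools. The identity is proved in Section~\ref{sec:main}, and the trace theorem and the corollaries in Section~\ref{sec:trace}. Section~\ref{sec:rem} treats non-harmonic maps, and Section~\ref{sec:Markov} treats Markov processes.

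\section{Preliminaries}\label{sec:prelim}
Measures are nonnegative and Borel unless we say otherwise. We let $0\cdot\infty=0$ and $\min\emptyset=\infty$. Both sides of our identities may equal $+\infty$.

\subsection{Potential theory}
Until Section~\ref{sec:Markov}, $D\subseteq\mR^d$, $d\geq2$, is a connected open set with Green function $G$, normalized by $-\Delta G(\cdot,y)=\delta_y$. We fix a point $x_0$ and smooth domains $x_0\in D_1\subset\subset D_2\subset\subset\dots$ with union $D$. Let $\cS$ be the cone of nonnegative superharmonic functions on $D$. We write $G\mu=\int G(\cdot,y)\,\mu(dy)$, and call this function a potential if it is not identically infinite, as is the case for finite $\mu$. The following facts are classical, see \cite{AG} and \cite[Part 1]{Doob84}.
\begin{enumerate}
\item[(A)] A subharmonic function $f$ with $\Delta f=\mu$ has a harmonic majorant if and only if $G\mu$ is a potential, and then the least one is $f+G\mu$. A subharmonic function dominated by a potential is nonpositive. A function in $\cS$ dominated by a potential is a potential.
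\item[(B)] For $k\in\cS$, the least function in $\cS$ that majorizes $k$ on $D_n$ is the potential of a finite measure $\lambda_n^k$ on $\overline{D_n}$. We have $G\lambda^k_n=k$ on $D_n$ and $G\lambda_n^k\uparrow k$. If $k$ is harmonic, then $\lambda^k_n$ is carried by $\partial D_n$.
\item[(C)] The kernel $K(x,y)=G(x,y)/G(x_0,y)$ extends to the Martin compactification $\widehat D$, a compact metric space. The functions $K_z=K(\cdot,z)$, $z\in\widehat D\setminus D$, are distinct, positive and harmonic, $K_z(x_0)=1$, and $K(\cdot,y)\to K_z$ locally uniformly as $y\to z$. Let $M$ be the set of $z$ such that every harmonic function between $0$ and $K_z$ is a multiple of $K_z$. Each nonnegative harmonic function equals $K\nu=\int_MK_w\,\nu(dw)$ for a unique finite measure $\nu$ on $M$. Hence, for finite signed measures, $K\nu\le K\nu'$ if and only if $\nu\le\nu'$.
\item[(D)] $\big(\int G\lambda\,d\eta\big)^2\le\int G\lambda\,d\lambda\int G\eta\,d\eta$ for all Radon measures $\lambda,\eta$ on $D$.
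\end{enumerate}
The harmonic measure $\omega$ is defined by $K\omega=1$, and the Poisson integral by $P[g]=K[g\omega]$. By Harnack's inequality, $K\nu\equiv\infty$ if $\nu$ is an infinite measure.

\subsection{Na\"im kernel}
Approximating $v\in\cS$ by $G\lambda^v_m$ and using the symmetry of $G$, we see that
\begin{equation}\label{eq:dom}
G\lambda\le G\lambda'\quad\text{implies}\quad\int v\,d\lambda\le\int v\,d\lambda'.
\end{equation}
Therefore, for $k,v\in\cS$, we may define Meyer's energy functional as the increasing limit
$$L(k,v)=\lim_{n\to\infty}\int v\,d\lambda_n^k=\sup_{m,n}\iint G(x,y)\,\lambda^v_m(dx)\,\lambda_n^k(dy).$$
It is symmetric, and it is additive and nondecreasing in each variable. We put $L(k,\infty)=\infty$ for $k\neq0$. The Na\"im kernel and its integral operator are
$$\theta(z,w)=L(K_z,K_w),\qquad\Theta\nu(z)=\int_M\theta(z,w)\,\nu(dw),\qquad z,w\in M.$$
The kernel is symmetric. It is lower semicontinuous, because $\int K_w\,d\lambda_n^{K_z}$ is jointly continuous in $(z,w)$ by (B), (C) and \eqref{eq:dom}. By Harnack's inequality there is $c>0$ such that $K_w\ge cG(x_0,\cdot)$ on $\partial D_1$ for all $w$. Integrating against $\lambda_1^{K_z}$ gives $\theta\ge c$. By Tonelli's theorem and monotone convergence,
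\begin{equation}\label{eq:L}
L(k,G\mu)=\int_Dk\,d\mu,\qquad L(K_z,K\nu)=\Theta\nu(z).
\end{equation}
Part (b) of the next lemma is due to Na\"im \cite{Naim}. We give the proof because we also need the uniformity expressed in (a).

\begin{lemma}\label{lem:Naim}
Let $z\in M$ and $\lambda_n=\lambda_n^{K_z}$.
\begin{enumerate}
\item[(a)] If $D\ni x_j\to z$ and $v_j\in\cS$, then for every $n$,
$$\limsup_{j\to\infty}\int v_j\,d\lambda_n\le\limsup_{j\to\infty}\frac{v_j(x_j)}{G(x_0,x_j)}.$$
\item[(b)] For every $v\in\cS$ we have $\displaystyle L(K_z,v)=\liminf_{D\ni x\to z}\frac{v(x)}{G(x_0,x)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\varepsilon<1$. For large $j$ we have $K(\cdot,x_j)\ge(1-\varepsilon)K_z$ on $D_n$, so $K(\cdot,x_j)\ge(1-\varepsilon)G\lambda_n$ on $D$ by (B). Since $K(\cdot,x_j)$ is the potential of $\delta_{x_j}/G(x_0,x_j)$, part (a) follows from \eqref{eq:dom}. Taking $v_j=v$ we get the inequality $\le$ in (b).

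For the converse, let $\pi_n(dx)=G(x_0,x)\lambda_n(dx)$. This is a probability measure on $\partial D_n$, and $\int K(y,x)\,\pi_n(dx)=K_z(y)$ for $y\in D_n$. So every weak limit point $\pi$ of $(\pi_n)$ is carried by $\widehat D\setminus D$ and satisfies $\int K_x\,\pi(dx)=K_z$. By minimality, $\int_BK_x\,\pi(dx)=\pi(B)K_z$ for every Borel set $B$. Hence $K_x=K_z$ for $\pi$-almost every $x$, that is, $\pi=\delta_z$. Thus $\pi_n(V)\to1$ for each open neighborhood $V$ of $z$. It remains to let $n\to\infty$ in
$$\pi_n(V)\inf_{x\in V\cap D}\frac{v(x)}{G(x_0,x)}\le\int v\,d\lambda_n\le L(K_z,v).\qedhere$$
\end{proof}

The second lemma replaces the non-integrability of $\gamma_D$ near the diagonal.

\begin{lemma}\label{lem:diag}
If $B\subseteq M$ is Borel, then $\int_B\theta(z,w)\,\omega(dw)=\infty$ for $\omega$-almost every $z\in B$.
\end{lemma}
\begin{proof}
Fix $N<\infty$, let $B'$ be the set of $z\in B$ for which the integral is at most $N$, and let $h=P[\mathbf 1_{B'}]$. By monotone convergence and the symmetry of $L$,
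$$L(h,h)=\int_{B'}\int_{B'}\theta(z,w)\,\omega(dw)\,\omega(dz)\le N.$$
Let $\eta_n$ be the harmonic measure of $D_n$ at $x_0$. Then $G\eta_n\le G(x_0,\cdot)$, and $h=G\lambda^h_{n+1}$ on $\partial D_n$. By (D),
$$\omega(B')^2=h(x_0)^2=\Big(\int G\lambda^h_{n+1}\,d\eta_n\Big)^2\le L(h,h)\int G(x_0,y)\,\eta_n(dy).$$
As $n\to\infty$, the last integral tends to the value at $x_0$ of the greatest harmonic minorant of $G(x_0,\cdot)$, which is zero. Hence $\omega(B')=0$.
\end{proof}

\subsection{Convex functions and Bregman divergence}
Let $E$ be a separable real Banach space, and let $\Phi\colon E\to(-\infty,\infty]$ be convex and lower semicontinuous. We assume that the interior $\Omega$ of $\{\Phi<\infty\}$ is nonempty. Then $\Phi$ is continuous on $\Omega$. Let $\cA$ be the set of continuous affine functions $\ell\le\Phi$, and let $\ell'\in E^*$ denote the linear part of $\ell$. We have
\begin{equation}\label{eq:sup}
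\Phi=\sup_{\ell\in\cA}\ell,\qquad\Phi^\infty:=\sup_{\ell\in\cA}\ell'.
\end{equation}
Here $\Phi^\infty$ is the recession function: $\Phi^\infty(b)=\lim_{t\to\infty}\Phi(a+tb)/t$ for $a\in\Omega$. By the Lindel\"of property, a countable subfamily of $\cA$ gives the same suprema. We let
$$\cA(a)=\{\ell\in\cA:\ell(a)=\Phi(a)\},$$
so that $\ell\mapsto\ell'$ identifies $\cA(a)$ with $\partial\Phi(a)$. If $\Phi$ is differentiable at $a\in\Omega$, then $\cA(a)$ has one element $\ell$, and $\Phi-\ell$ is the Bregman divergence
$$F_\Phi(a,b)=\Phi(b)-\Phi(a)-\Phi'(a)(b-a).$$

A continuous map $u\colon D\to\Omega$ is harmonic if $\xi(u)$ is harmonic for all $\xi\in E^*$. By \eqref{eq:sup}, $\Phi(u)$ is then subharmonic, so $\Delta\Phi(u)$ is a Radon measure.

For $1<p<\infty$ and any $u\in C^2(D;\mR^n)$ we have, in the sense of distributions,
\begin{equation}\label{eq:pLap}
\Delta|u|^p=p\,u^{\fr{p-1}}\cdot\Delta u+p\,|u|^{p-2}\big(|\nabla u|^2+(p-2)\big|\nabla|u|\big|^2\big)\mathbf 1_{\{u\ne0\}};
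\end{equation}
compare \cite{MS}. Indeed, let $\Phi_\varepsilon=(|\cdot|^2+\varepsilon)^{p/2}$. The function $\Delta\Phi_\varepsilon(u)-\nabla\Phi_\varepsilon(u)\cdot\Delta u$ is comparable, uniformly in $\varepsilon$, to $(|u|^2+\varepsilon)^{p/2-1}|\nabla u|^2$. It vanishes almost everywhere on $\{u=0\}$, and elsewhere it converges to the last term of \eqref{eq:pLap}. It also converges as a distribution. So that term is locally integrable by Fatou's lemma, and dominated convergence gives \eqref{eq:pLap}.

\section{The Douglas identity}\label{sec:main}
\begin{definition}
A harmonic map $u\colon D\to\Omega$ has \textit{boundary data} $(g,e,\sigma)$ if
$$u=K[g\omega+e\sigma],$$
where $g\in L^1(\omega;E)$, $\sigma$ is a finite measure on $M$ singular to $\omega$, and $e\colon M\to E$ is Borel with $\|e\|=1$. For $\ell\in\cA$ we then define the nonnegative, possibly infinite, measure
$$\nu_\ell=(\Phi-\ell)(g)\,\omega+(\Phi^\infty-\ell')(e)\,\sigma.$$
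\end{definition}
Poisson integrals correspond to $\sigma=0$. The measure $\nu_\ell$ is a convex function of a measure in the sense of Goffman and Serrin \cite{GS}. We begin with the Hardy--Stein identity in the form we need.

\begin{lemma}\label{lem:HS}
Let $u$ have boundary data $(g,e,\sigma)$ and let $\mu=\Delta\Phi(u)$. Then
\begin{equation}\label{eq:HS}
K\nu_\ell=G\mu+(\Phi-\ell)(u),\qquad\ell\in\cA.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\Phi$ by $\Phi-\ell$, we may assume that $\ell=0$ and $\Phi\ge0$. Every harmonic majorant of $\Phi(u)$ is then of the form $K\nu$. For $\ell_1\in\cA$ we have $\ell_1(u)=K[\ell_1(g)\omega+\ell_1'(e)\sigma]$. By \eqref{eq:sup} and (C), a finite measure $\nu$ satisfies $K\nu\ge\Phi(u)$ if and only if
$$\nu\ge\ell_1(g)\,\omega+\ell_1'(e)\,\sigma\qquad\text{for all }\ell_1\in\cA.$$
Since $\omega$ and $\sigma$ are mutually singular and countably many $\ell_1$ suffice in \eqref{eq:sup}, this is equivalent to $\nu\ge\nu_0$. If $\nu_0$ is finite, then $K\nu_0$ is the least harmonic majorant of $\Phi(u)$, and \eqref{eq:HS} follows from (A). Otherwise there is no harmonic majorant, and both sides of \eqref{eq:HS} are identically infinite.
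\end{proof}

By \eqref{eq:HS} and \eqref{eq:sup}, $G\mu=\inf_\ell K\nu_\ell$. The following lemma lets us differentiate this infimum at the boundary.

\begin{lemma}\label{lem:env}
Let $\cV\subseteq\cS$ be nonempty, with pointwise infimum $v\in\cS$. Assume that every sequence $(v_j)$ in $\cV$ with $\sup_j\inf_{\partial D_1}v_j<\infty$ has a subsequence converging pointwise to an element of $\cV$. Then for every $z\in M$,
$$L(K_z,v)=\min_{h\in\cV}L(K_z,h).$$
\end{lemma}
\begin{proof}
By monotonicity, $L(K_z,v)\le L(K_z,h)$ for all $h\in\cV$. So we may assume that $L(K_z,v)<\infty$. By Lemma~\ref{lem:Naim}(b) there are $x_j\to z$ with $v(x_j)/G(x_0,x_j)\to L(K_z,v)$. Choose $v_j\in\cV$ with $v_j(x_j)\le v(x_j)+G(x_0,x_j)/j$. Lemma~\ref{lem:Naim}(a) gives
$$\limsup_{j\to\infty}\int v_j\,d\lambda_n\le L(K_z,v),\qquad n=1,2,\dots$$
Since $\lambda_1$ is a nonzero measure on $\partial D_1$, the numbers $\inf_{\partial D_1}v_j$ are bounded. Hence a subsequence of $(v_j)$ converges pointwise to some $h\in\cV$. By Fatou's lemma, $\int h\,d\lambda_n\le L(K_z,v)$ for all $n$. Thus $L(K_z,h)\le L(K_z,v)$.
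\end{proof}

Here is our main result.

\begin{theorem}\label{th:main}
Let $u\colon D\to\Omega$ be harmonic with boundary data $(g,e,\sigma)$, and let $\mu=\Delta\Phi(u)$. Then for every $z\in M$,
\begin{equation}\label{eq:local}
\int_DK(y,z)\,\mu(dy)=\min_{\ell\in\cA}\Theta\nu_\ell(z).
\end{equation}
For $\omega$-almost every $z$ we have $\Theta\nu_\ell(z)=\infty$ for all $\ell\in\cA\setminus\cA(g(z))$, and
\begin{equation}\label{eq:global}
\mu(D)=\int_M\ \min_{\ell\in\cA(g(z))}\Theta\nu_\ell(z)\ \omega(dz).
\end{equation}
In particular, if $\Phi$ is finite and differentiable and $u=P[g]$, then
\begin{equation}\label{eq:Bregman}
\mu(D)=\int_M\int_MF_\Phi(g(z),g(w))\,\theta(z,w)\,\omega(dw)\,\omega(dz).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:L}, the identity \eqref{eq:local} says that $L(K_z,G\mu)=\min_\ell L(K_z,K\nu_\ell)$. If $G\mu\equiv\infty$, then both sides are infinite by Lemma~\ref{lem:HS}. Otherwise $h=\Phi(u)+G\mu$ is harmonic, and the family
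$$\cV=\{K\nu_\ell:\ell\in\cA\}=\{h-\ell(u):\ell\in\cA\}$$
consists of nonnegative harmonic functions and has infimum $G\mu$.

We verify the hypothesis of Lemma~\ref{lem:env}. Let $v_j=h-\ell_j(u)$ have bounded infima over $\partial D_1$, and put $a=u(x_0)$. By Harnack's inequality the numbers $v_j(x_0)$ are bounded, hence so are the numbers $\ell_j(a)$. Since $\Phi$ is bounded near $a$ and
$$\ell_j'(b)\le\Phi(a+b)-\ell_j(a),\qquad b\in E,$$
the functionals $\ell_j'$ are bounded in $E^*$. As $E$ is separable, a subsequence of $(\ell_j)$ converges pointwise to a continuous affine function $\ell$, and clearly $\ell\le\Phi$. Along this subsequence $v_j\to h-\ell(u)\in\cV$. Lemma~\ref{lem:env} now gives \eqref{eq:local}.

Next, let $(V_i)$ be a countable base of open sets in $E$. By Lemma~\ref{lem:diag}, for $\omega$-almost every $z$,
$$\int_{\{g\in V_i\}}\theta(z,w)\,\omega(dw)=\infty\qquad\text{whenever }g(z)\in V_i.$$
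Fix such a $z$ and let $\ell\in\cA\setminus\cA(g(z))$. By lower semicontinuity, there are $\varepsilon>0$ and $V_i\ni g(z)$ with $\Phi-\ell\ge\varepsilon$ on $V_i$. Hence $\Theta\nu_\ell(z)=\infty$, and the minimum in \eqref{eq:local} may be restricted to $\cA(g(z))$. Integrating \eqref{eq:local} against $\omega(dz)$ and using $K\omega=1$, we get \eqref{eq:global}, of which \eqref{eq:Bregman} is a special case.
\end{proof}

\begin{remark}
Every superharmonic weight can be treated in this way. If $k=K\kappa+G\rho\in\cS$, then by \eqref{eq:local} and \eqref{eq:HS},
$$\int_Dk\,d\mu=\int_M\min_{\ell\in\cA}\Theta\nu_\ell\,d\kappa+\int_D\min_{\ell\in\cA}K\nu_\ell\,d\rho.$$
Also, the boundary data enter the proof of \eqref{eq:local} only through \eqref{eq:HS}. Thus \eqref{eq:local} holds for every harmonic $u$ for which $G\mu$ is a potential, if \eqref{eq:HS} is taken as the definition of $\nu_\ell$.
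\end{remark}

\section{Trace-type results}\label{sec:trace}
We now show that finite energy forces the existence of boundary data. A Banach space $E$ has the Radon--Nikodym property if, for every finite measure $\rho$, each bounded operator $L^1(\rho)\to E$ is integration against a function in $L^\infty(\rho;E)$. This holds for all reflexive spaces, see \cite[Chapter III]{DU}.

\begin{theorem}\label{th:trace}
Assume that $E$ has the Radon--Nikodym property and that $\Phi\ge\ell_0+\varepsilon\|\cdot\|$ for some $\ell_0\in\cA$ and $\varepsilon>0$. Let $u\colon D\to\Omega$ be harmonic and $\mu=\Delta\Phi(u)$.
\begin{enumerate}
\item[(a)] If $\mu(D)<\infty$, or only $\int k\,d\mu<\infty$ for some nonzero $k\in\cS$, then $u$ has boundary data $(g,e,\sigma)$. Hence \eqref{eq:local} and \eqref{eq:global} hold.
\item[(b)] Suppose also that $\Phi(b)/\|b\|\to\infty$ as $\|b\|\to\infty$. Then $\sigma=0$ in (a). Moreover, a Borel function $g\colon M\to E$ is $\omega$-integrable as soon as $\Theta[(\Phi-\ell)(g)\omega](z)<\infty$ for one $z\in M$ and one $\ell\in\cA$.
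\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:L}, $G\mu$ is a potential. So $\Phi(u)$ has a harmonic majorant, and therefore $\|u\|\le K\rho$ for a finite measure $\rho$. If $\xi\in E^*$ and $\|\xi\|\le1$, then by (C), $\xi(u)=K[f_\xi\rho]$ with $|f_\xi|\le1$. Taking the supremum over $\xi$, we get for all finite sums
$$\Big\|\sum c_iu(x_i)\Big\|\le\int_M\Big|\sum c_iK(x_i,w)\Big|\,\rho(dw).$$
The functions $K(x,\cdot)$, $x\in D$, span a dense subspace of $L^1(\rho)$, because $K[f\rho]=0$ implies $f=0$ for $f\in L^\infty(\rho)$. Hence $K(x,\cdot)\mapsto u(x)$ extends to a bounded operator $L^1(\rho)\to E$, and $u=K[f\rho]$ for some $f\in L^\infty(\rho;E)$. The Lebesgue decomposition of $\rho$ with respect to $\omega$ gives the boundary data.

In case (b) we have $\Phi^\infty(b)=\infty$ for $b\ne0$, while $\nu_\ell$ is finite by Lemma~\ref{lem:HS}. So $\sigma=0$. The last claim follows from $\theta\ge c>0$ and $\Phi-\ell\ge\|\cdot\|-C$.
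\end{proof}

\begin{remark}\label{rem:trace}
For $E=\mR^n$ the lower bound on $\Phi$ is no restriction. Let $\xi_0$ be in the relative interior of the convex set $\{\ell':\ell\in\cA\}$, and let $\Pi$ be the orthogonal projection onto the span $V$ of $\{\ell'-\xi_0:\ell\in\cA\}$. By \eqref{eq:sup}, $\Phi(b)=\xi_0\cdot b+\Psi(\Pi b)$, where $\Psi$ is convex on $V$ and $\Psi\ge\varepsilon|\cdot|-C$. Since $\Delta\Phi(u)=\Delta\Psi(\Pi u)$, the following holds for all $\Phi$ and $u$: either $\mu(D)=\infty$, or $\mu(D)$ is given by \eqref{eq:global} for $\Psi$ and $\Pi u$.

In infinite dimensions the Radon--Nikodym property cannot be dropped. On the disk, the map $u(x)=K(x,\cdot)\in L^1(\omega)$ has $\Delta\|u\|^2=0$, but it has no boundary data, since the identity operator on $L^1(\omega)$ is not representable \cite{DU}.
\end{remark}

For powers we obtain the following extension of \eqref{eq:BFR}. The interior integrands are taken to be zero where $u=0$.

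\begin{corollary}\label{cor:p}
Let $1<p<\infty$. For $g\in L^1(\omega;\mR^n)$ and $u=P[g]$,
\begin{multline}\label{eq:p}
\int_D|u|^{p-2}\big(|\nabla u|^2+(p-2)\big|\nabla|u|\big|^2\big)\,dx\\
=\frac12\int_M\int_M\big(g(z)^{\fr{p-1}}-g(w)^{\fr{p-1}}\big)\cdot\big(g(z)-g(w)\big)\,\theta(z,w)\,\omega(dw)\,\omega(dz).
\end{multline}
Every Borel $g$ with finite right-hand side is integrable, and every harmonic $u$ with finite left-hand side is a Poisson integral. If $D$ is bounded and Lipschitz, then $M=\partial D$, the kernel $\gamma_D$ exists almost everywhere, and $\theta(z,w)\,\omega(dw)\,\omega(dz)=\gamma_D(z,w)\,dw\,dz$. In particular, \eqref{eq:BFR} holds in such domains.
\end{corollary}
\begin{proof}
We use \eqref{eq:Bregman} for $\Phi=|\cdot|^p$, formula \eqref{eq:pLap}, the symmetry of $\theta$, and the identity
$$F_\Phi(a,b)+F_\Phi(b,a)=p\,(a^{\fr{p-1}}-b^{\fr{p-1}})\cdot(a-b).$$
This gives \eqref{eq:p}. The next two claims follow from Theorem~\ref{th:trace}.

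Let $D$ be bounded and Lipschitz. By Hunt and Wheeden \cite{HW}, $\widehat D=\overline D$, $M=\partial D$, and $K_w$ vanishes continuously on $\partial D\setminus\{w\}$. By Dahlberg \cite[Theorem 3]{Dahlberg} (for $d=2$ see \cite[Chapter VI]{GM}), for almost every $z\in\partial D$ the inner normal $\vec n_z$ and the limit
$$P_D(x_0,z)=\lim_{t\to0^+}G(x_0,z+t\vec n_z)/t\in(0,\infty)$$
exist, and $\omega(dz)=P_D(x_0,z)\,dz$. So the Poisson kernel is $P_D(x,w)=K(x,w)P_D(x_0,w)$. By the boundary Harnack principle \cite[Theorem 7.9]{JK}, $K(x,w)/G(x_0,x)$ has a limit as $x\to z\ne w$. By Lemma~\ref{lem:Naim}(b) this limit is $\theta(z,w)$. Therefore, for almost all $z\neq w$,
$$\gamma_D(z,w)=\lim_{t\to0^+}P_D(z+t\vec n_z,w)/t=\theta(z,w)P_D(x_0,z)P_D(x_0,w).\qedhere$$
\end{proof}

For real-valued functions the weight can be arbitrary.

\begin{corollary}\label{cor:W}
Let $W\colon\mR\to[0,\infty]$ be Borel and not almost everywhere zero, and let $u\colon D\to\mR$ be harmonic. If $u$ is not a difference of two nonnegative harmonic functions, then $\int_DW(u)|\nabla u|^2\,dx=\infty$. Otherwise $u=K[g\omega+\sigma_+-\sigma_-]$ with $\omega,\sigma_+,\sigma_-$ mutually singular, and
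\begin{align*}
\int_DW(u)|\nabla u|^2\,dx={}&\frac12\int_M\int_M\big(g(w)-g(z)\big)\Big(\int_{g(z)}^{g(w)}W(t)\,dt\Big)\theta(z,w)\,\omega(dw)\,\omega(dz)\\
&+\int_M\Big(\Theta\sigma_+(z)\int_{g(z)}^\infty W(t)\,dt+\Theta\sigma_-(z)\int_{-\infty}^{g(z)}W(t)\,dt\Big)\,\omega(dz).
\end{align*}
\end{corollary}
\begin{proof}
By monotone convergence we may assume that $W$ is bounded. Let $\Phi\in C^{1,1}(\mR)$ satisfy $\Phi''=W$. By the chain rule for Lipschitz functions, $\Delta\Phi(u)=W(u)|\nabla u|^2\,dx$. Since $\Phi$ is not affine, it satisfies the lower bound of Theorem~\ref{th:trace}, and the first claim follows. The formula is \eqref{eq:global}, because $F_\Phi(a,b)+F_\Phi(b,a)=(b-a)\int_a^bW$ and
$$\Phi^\infty(1)-\Phi'(a)=\int_a^\infty W,\qquad\Phi^\infty(-1)+\Phi'(a)=\int_{-\infty}^aW.\qedhere$$
\end{proof}

\begin{remark}
Let $W(t)=|t|^{p-2}$. For $p\ge1$, finite energy forces $\sigma_\pm=0$. For $p<1$ it does not. On the punctured unit disk, $u=1-\ln|x|$ has $g=1$ and energy $2\pi/(1-p)$, all of which comes from the singular term.

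For $p<0$ the singular term also occurs in smooth domains. Take $0<\alpha<1$ with $p<1-1/\alpha$. On the half-plane $\operatorname{Re}\zeta>0$ let $\varphi(\zeta)=\zeta+(1+\zeta)^\alpha$ and $u=\operatorname{Re}\varphi$. Since $u\ge\operatorname{Re}\zeta$, the measure $\sigma_+$ has an atom at infinity. The map $\varphi$ is injective because $\operatorname{Re}\varphi'>0$. We have $u\ge c|1+\zeta|^\alpha\ge c>0$ and $|\varphi|\le2|1+\zeta|$, so the image of $\varphi$ lies in $\{t+is:t\ge c,\ |s|\le Ct^{1/\alpha}\}$. Changing variables, we get
$$\int u^{p-2}|\nabla u|^2\,dx\le2C\int_c^\infty t^{p-2+1/\alpha}\,dt<\infty.$$
\end{remark}

The endpoint $\Phi(a)=a^+$ gives the flux through the nodal set, and hence through any level set. Below, $dS$ is the $(d-1)$-dimensional Hausdorff measure.

\begin{corollary}\label{cor:flux}
Let $u=K\nu$ for a finite signed measure $\nu$. Then for every $z\in M$,
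$$\int_{\{u=0\}}K(y,z)|\nabla u(y)|\,dS(y)=\min\big\{\Theta\nu^+(z),\,\Theta\nu^-(z)\big\}.$$
If $u=P[g]$, then
\begin{align*}
\int_{\{u=0\}}|\nabla u|\,dS={}&\iint_{\{g(z)<0<g(w)\}}\big(g(w)-g(z)\big)\,\theta(z,w)\,\omega(dw)\,\omega(dz)\\
&+\int_{\{g=0\}}\min\big\{\Theta[g^+\omega],\,\Theta[g^-\omega]\big\}\,d\omega.
\end{align*}
\end{corollary}
\begin{proof}
We may assume that $u$ is not constant. The measure $\mu=\Delta u^+$ is carried by $\{u=0\}$, and it equals $|\nabla u|\,dS$ near the points of this set where $\nabla u\ne0$. At the remaining points $x$ we have $u^+\le Cr^2$ on $B(x,2r)$, so $\mu(B(x,r))\le Cr^d$, with locally uniform constants. These points form a Lebesgue null set, hence a $\mu$-null set. Thus $\mu=|\nabla u|\,dS$ on all of $\{u=0\}$.

For $\Phi(a)=a^+$, the set $\cA$ consists of the functions $\ell(a)=\xi a-c$ with $0\le\xi\le1$ and $c\ge0$, and $\nu_\ell=(1-\xi)\nu^++\xi\nu^-+c\,\omega$. So the first formula is \eqref{eq:local}. In \eqref{eq:global} we have $c=0$, with $\xi=0$ where $g(z)<0$ and $\xi=1$ where $g(z)>0$. The symmetry of $\theta$ gives the second formula.
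\end{proof}

No fixed subgradient of $a^+$ at $0$ works for all $g$. Indeed, if $g\geq0$ is nonzero and vanishes on an arc of the circle, then the flux is zero, which forces $\xi=1$ on the arc. For $-g$ it forces $\xi=0$.

\section{An identity with a remainder term}\label{sec:rem}
Lemma~\ref{lem:env} also applies to maps that are not harmonic.

\begin{theorem}\label{th:rem}
Let $\Phi\colon\mR^n\to\mR$ be convex, and let $u\in C^2(D;\mR^n)$ be bounded with $f=\Delta u\in L^1(D)$. Then $u=P[g]-Gf$ for a bounded $g$, the distribution $\mu=\Delta\Phi(u)$ is a signed measure with finite negative part, and
\begin{equation}\label{eq:rem}
\mu(D)=\int_M\ \min_{\ell\in\cA(g(z))}\Big(\Theta[(\Phi-\ell)(g)\omega](z)+\int_DK(y,z)\,\ell'(f(y))\,dy\Big)\,\omega(dz).
\end{equation}
If $\Phi$ is differentiable, this becomes
$$\mu(D)=\int_M\int_MF_\Phi(g(z),g(w))\,\theta(z,w)\,\omega(dw)\,\omega(dz)+\int_DP[\nabla\Phi(g)]\cdot\Delta u\,dx.$$
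\end{theorem}
\begin{proof}
Let $|u|\le R$. Since $f$ is continuous and integrable, $G|f|$ is a continuous potential. The map $h=u+Gf$ is harmonic and $|h|-R\le G|f|$, so $|h|\le R$ by (A). By (C), $h=P[g]$ with $|g|\le R$.

The set $\cA_R=\bigcup_{|a|\le R}\cA(a)$ is compact. Put $\Lambda=\max_{\ell\in\cA_R}|\ell'|$. On the ball $|a|\le R$ we have $\Phi=\max_{\ell\in\cA_R}\ell$, so $\Phi$ is $\Lambda$-Lipschitz there. The functions
$$v_\ell=P[(\Phi-\ell)(g)]+G[\Lambda|f|+\ell'(f)]=P[\Phi(g)]+\Lambda G|f|-\ell(u),\qquad\ell\in\cA_R,$$
belong to $\cS$ and satisfy the compactness hypothesis of Lemma~\ref{lem:env}. Their infimum $v=P[\Phi(g)]+\Lambda G|f|-\Phi(u)$ is continuous, hence it belongs to $\cS$. In particular, $-\Delta v=\mu+\Lambda|f|$ is a nonnegative measure. Moreover,
$$v\le\big(P[\Phi(g)]-\Phi(h)\big)+2\Lambda G|f|,$$
and the right-hand side is a potential by Lemma~\ref{lem:HS}. Hence $v=G[\mu+\Lambda|f|]$. Lemma~\ref{lem:env} and \eqref{eq:L} give, for every $z\in M$,
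$$\int_DK_z\,d(\mu+\Lambda|f|)=\min_{\ell\in\cA_R}\Big(\Theta[(\Phi-\ell)(g)\omega](z)+\int_DK_z\,\big(\Lambda|f|+\ell'(f)\big)\,dy\Big).$$
By Theorem~\ref{th:main}, for almost every $z$ the minimum may be restricted to $\cA(g(z))\subseteq\cA_R$. We integrate against $\omega(dz)$ and subtract the finite number $\Lambda\int_D|f|\,dx$ to get \eqref{eq:rem}. The last formula follows by Fubini's theorem.
\end{proof}

For $n=1$, $\Phi=|\cdot|^p$ and every $1<p<\infty$, Theorem~\ref{th:rem} and \eqref{eq:pLap} yield
$$p(p-1)\int_D|u|^{p-2}|\nabla u|^2\,dx=\iint F_\Phi(g(z),g(w))\,\theta(z,w)\,\omega(dw)\,\omega(dz)+p\int_D\big(P[g^{\fr{p-1}}]-u^{\fr{p-1}}\big)\Delta u\,dx.$$
This extends \cite[Theorem 15]{BFR}, which concerns $p\ge2$, $C^{1,1}$ domains and $u\in C^2(\overline D)$. The arXiv version of that theorem has the factor $p/2$ in front of the Poisson integral. The factor must be $p$, as one sees by taking $p=2$ and $u=1$ on $\partial D$ with $\int_D\Delta u\,dx\ne0$.

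\section{Symmetric Markov processes}\label{sec:Markov}
Let $X$ be the Hunt process of a regular symmetric Dirichlet form on $L^2(S,m)$, with cemetery $\partial$; see \cite{CF} for the notions used here. In this section $D$ is any open subset of $S$, $D^c=(S\cup\{\partial\})\setminus D$, and $\tau$ is the first exit time from $D$. We assume that $\mP^x(\tau<\infty)=1$ for $x\in D$. The killed semigroup $T_tf(x)=\mE^x[f(X_t);t<\tau]$ is $m$-symmetric. The Feller measure $U$ on $D^c\times D^c$ is the increasing limit, as $t\downarrow0$, of
$$U_t(dz,dw)=\frac1t\int_D\mP^x(\tau\le t,\ X_\tau\in dz)\,\mP^x(X_\tau\in dw)\,m(dx),$$
see \cite[Chapter 5]{CF}. Let $J(dy,dz)=\mathsf N(y,dz)\mu_{\mathsf H}(dy)$ be the intensity of jumps from $y\in S$ to $z\in S\cup\{\partial\}$. Here $(\mathsf N,\mathsf H)$ is a L\'evy system and $\mu_{\mathsf H}$ is the Revuz measure of $\mathsf H$. The L\'evy system formula and the Revuz formula for the killed process \cite[Sections 4.1 and A.3]{CF} give, for measurable $\phi\ge0$,
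\begin{equation}\label{eq:Levy}
\int_D\mE^x\big[\phi(x,X_\tau);\ X_{\tau-}\in D,\ \tau\le t\big]\,m(dx)=\int_0^t\iint_{D\times D^c}T_s[\phi(\cdot,z)](y)\,J(dy,dz)\,ds.
\end{equation}

\begin{theorem}\label{th:Markov}
Let $\Phi\in C^1(\mR^n)$ be convex, and let $g\colon D^c\to\mR^n$ be Borel with $\mE^x|g(X_\tau)|<\infty$ for $x\in D$. Put $u(x)=\mE^xg(X_\tau)$ on $D$ and $u=g$ on $D^c$. Then the limit below exists in $[0,\infty]$, and
\begin{multline}\label{eq:Markov}
\lim_{t\to0^+}\frac1t\int_D\mE^xF_\Phi\big(u(x),u(X_{t\wedge\tau})\big)\,m(dx)+\iint_{D\times D^c}F_\Phi(g(z),u(y))\,J(dy,dz)\\
=\iint_{D^c\times D^c}F_\Phi(g(z),g(w))\,U(dz,dw).
\end{multline}
\end{theorem}
\begin{proof}
Subtracting an affine function, we may assume that $\Phi\ge0$. Let $Z=g(X_\tau)$ and $Y_t=u(X_{t\wedge\tau})$. The coordinates of $u$ are differences of finite excessive functions of the killed process, so $Y$ is a c\`adl\`ag martingale closed by $Z$. For $x\in D$ and $a\in\mR^n$ put
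$$v(x)=\mE^x\Phi(Z)-\Phi(u(x)),\qquad\psi(x,a)=\mE^xF_\Phi(a,Z)=v(x)+F_\Phi(a,u(x)).$$
Then $\psi(x,u(x))=v(x)$, and $T_s[\psi(\cdot,a)](x)=\mE^x[F_\Phi(a,Z);s<\tau]$ increases to $\psi(x,a)$ as $s\downarrow0$.

\textit{Step 1: the two sides.} Let $r_t(x)=\mE^xF_\Phi(u(x),Y_t)=\mE^x\Phi(Y_t)-\Phi(u(x))$ and $q_t(x)=\mP^x(\tau\le t)$. By the Markov property, $\mE^x\Phi(Y_{(j+1)t})=\mE^x\Phi(Y_{jt})+T_{jt}r_t(x)$. By Jensen's inequality and Fatou's lemma, $\mE^x\Phi(Y_{jt})\to\mE^x\Phi(Z)$ as $j\to\infty$. Hence $v=\sum_{j\ge0}T_{jt}r_t$. Since $1=\sum_{j\ge0}T_{jt}q_t$, symmetry gives the first of the formulas
\begin{equation}\label{eq:sides}
\int_Dr_t\,dm=\int_D\mP^x(\tau\le t)\,v(x)\,m(dx),\qquad\iint F_\Phi(g(z),g(w))\,U_t(dz,dw)=\frac1t\int_D\mE^x[\psi(x,Z);\tau\le t]\,m(dx).
\end{equation}
The second is the definition of $U_t$. We split both right-hand sides according to the event $\Gamma=\{X_{\tau-}\notin D\}$.

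\textit{Step 2: exit by a jump from $D$.} The series for $v$ shows that $T_sv\le v$. Since $T_sv(x)=\mE^x[F_\Phi(Y_s,Z);s<\tau]$, Fatou's lemma shows that $T_sv\to v$ as $s\to0$. Thus, by \eqref{eq:Levy}, as $t\to0$,
\begin{align*}
\frac1t\int_D\mP^x(\Gamma^c,\tau\le t)\,v(x)\,m(dx)&\to\iint_{D\times D^c}v(y)\,J(dy,dz),\\
\frac1t\int_D\mE^x[\psi(x,Z);\Gamma^c,\tau\le t]\,m(dx)&\to\iint_{D\times D^c}\big(v(y)+F_\Phi(g(z),u(y))\big)\,J(dy,dz).
\end{align*}
In view of \eqref{eq:sides}, it remains to show that
$$\alpha(t)=\frac1t\int_D\mP^x(\Gamma,\tau\le t)\,v(x)\,m(dx)\quad\text{and}\quad\beta(t)=\frac1t\int_D\mE^x[\psi(x,Z);\Gamma,\tau\le t]\,m(dx)$$
have a common limit as $t\to0$. Clearly $\alpha\le\beta$. So it suffices to prove that $\beta(t)\le\liminf_{s\to0}\alpha(s)$ for every $t>0$.

\textit{Step 3: $Y_{\tau-}=Z$ almost surely on $\Gamma$.} Let $\tau_k$ be the exit times from open sets $D_k\subset\subset D$ increasing to $D$. By quasi-left-continuity, $\tau_k\uparrow\tau$ and $X_{\tau_k}\to X_\tau$. So $Z$ is measurable with respect to $\bigvee_k\mathcal F_{\tau_k}$, and $Y_{\tau_k}\to Z$ by martingale convergence. On $\Gamma$ we have $\tau_k<\tau$ for all $k$, which proves the claim.

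\textit{Step 4: exit on $\Gamma$.} For $s>0$ let $\tau^s$ be the largest multiple of $s$ smaller than $\tau$. Put $N=\lceil t/s\rceil$ and $\widetilde q_s(y)=\mP^y(\Gamma,\tau\le s)$. By the Markov property and the symmetry of the measure $m(dx)T_{js}(x,dy)$,
\begin{align*}
\int_D\mE^x[\psi(x,Y_{\tau^s});\Gamma,\tau\le t]\,m(dx)&\le\sum_{j=0}^{N-1}\int_D\int_D\psi(x,u(y))\,\widetilde q_s(y)\,T_{js}(x,dy)\,m(dx)\\
&=\sum_{j=0}^{N-1}\int_D\widetilde q_s(y)\,T_{js}[\psi(\cdot,u(y))](y)\,m(dy)\\
&\le N\int_D\widetilde q_s(y)\,v(y)\,m(dy)=Ns\,\alpha(s).
\end{align*}
As $s\to0$ we have $Ns\to t$. By Step 3 and the continuity of $F_\Phi$, also $\psi(x,Y_{\tau^s})\to\psi(x,Z)$ on $\Gamma$. Fatou's lemma gives $t\beta(t)\le t\liminf_{s\to0}\alpha(s)$, as required.
\end{proof}

\begin{remark}
The limit in \eqref{eq:Markov} is explicit whenever a Hardy--Stein identity $v=G_D\mu$ is available, $G_D$ being the Green function of the killed process. Indeed, $\int_0^\infty T_sq_t\,ds=\int_0^tT_s1\,ds$, so by \eqref{eq:sides} the limit equals $\mu(D)$. For instance, let $n=1$, $g(\partial)=0$, and let $\Phi'$ be locally absolutely continuous. If $X$ satisfies the absolute continuity condition, then by \cite[(1.4) and Theorem 5.3]{KR} the limit equals
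$$\frac12\int_D\Phi''(u)\,d\mu^c_{\fr u}+\iint_{D\times(S\cup\{\partial\})}F_\Phi(u(x),u(y))\,J(dx,dy),$$
where $\mu^c_{\fr u}$ is the local part of the energy measure of $u$. Thus \eqref{eq:Markov} is the Douglas identity for local, nonlocal and mixed operators alike.
\end{remark}

\end{document}
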